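\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Nj}{\mathfrak{Nj}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\mathrm{ad}}
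\newcommand{\id}{\mathrm{id}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\ot}{\otimes}
\newcommand{\ac}{\textup{!`}}

\begin{document}

\title[Nijenhuis algebras over an operad]{Minimal models and homotopy theory of Nijenhuis algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal models are known for the operads of Nijenhuis associative algebras and Nijenhuis Lie algebras. We extend their construction to a minimal dg operad $\Nj_\infty(\cP)$ for every reduced operad $\cP$ in characteristic $0$, and for every Koszul operad in any characteristic. We compute its homology in terms of complexes of trees that involve $\cP$ alone. This gives a necessary and sufficient condition for $\Nj_\infty(\cP)$ to be the minimal model of the operad of Nijenhuis $\cP$-algebras. The condition holds for commutative, Poisson, Gerstenhaber, pre-Lie, Leibniz, Zinbiel, permutative, dendriform and diassociative algebras, among others. It does not hold for all Koszul operads: it fails for two-step nilpotent Lie algebras, and for binary Koszul operads the first failure can occur in arbitrarily large arity.
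\end{abstract}

\subjclass[2020]{18M70, 18M60, 17B38, 16S80}
\keywords{Gr\"obner basis, homotopy Nijenhuis algebra, Koszul operad, matroid complex, minimal model, Nijenhuis operator}

\maketitle
\tableofcontents

\section*{Introduction}

A linear endomorphism $N$ of an algebra is called a Nijenhuis operator when
\begin{equation}\label{Eq: Nijenhuis}
N(a)\,N(b)=N\big(N(a)\,b+a\,N(b)-N(ab)\big)
\end{equation}
for all $a,b$. For the bracket of vector fields this identity goes back to Nijenhuis \cite{Nij51}. Cari\~nena, Grabowski and Marmo \cite{CGM00} brought it to associative algebras, and it makes sense in any variety of algebras \cite{OPV21}. Free Nijenhuis algebras have been described in the commutative, associative, Lie and Poisson cases \cite{EF04,LG12,QC16,Gub26}.

The homotopy version of an algebraic structure, and the $L_\infty$-algebra controlling its deformations, are read off from a minimal model of its operad. Since \eqref{Eq: Nijenhuis} is cubic, Koszul duality does not provide one here. Song, Wang, Zhang and Zhou found the minimal model for Nijenhuis associative algebras \cite[Theorem 4.4]{SWZZ24}, and then for Nijenhuis Lie algebras \cite{SWZZ25}, both in characteristic $0$. To our knowledge these are the only varieties for which it was known. Related results for Rota-Baxter operators are in \cite{DK13,WZ24,CWZ26}.

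The model in \cite{SWZZ24} has a simple shape. It is generated by $N$, the generators of the $A_\infty$-operad, and a suspended copy of the latter. It is natural to expect the same answer for every Koszul operad $\cP$. In this paper we determine exactly when this expectation is correct.

We construct a dg operad $\Nj_\infty(\cP)$ of that shape, with a closed formula for the differential when $\cP$ is Koszul. It maps onto the operad $\Nj(\cP)$ of Nijenhuis $\cP$-algebras. Our main result, Theorem~\ref{Thm: homology}, computes its homology. For $\cP$ concentrated in degree $0$ it reads
\[
\rmH_i\big(\Nj_\infty(\cP)(n)\big)\cong\bigoplus_{\bB=(B_0;B_1,\dots,B_r)}\rmH_i\big(\St(\cP,\bB)\big)\ot t_1\cdots t_r\,\bfk[t_0,\dots,t_r].
\]
Here $\bB$ runs over the partitions of $\{1,\dots,n\}$ with a distinguished block, and $\St(\cP,\bB)$ is a bounded complex of $\cP$-decorated trees in which $N$ does not appear. We call it a Steiner complex. Thus $\Nj_\infty(\cP)$ is the minimal model of $\Nj(\cP)$ if and only if the Steiner complexes have no homology in positive degrees.

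We verify this condition for two classes of operads, one defined by Gr\"obner bases and one by the freeness of certain modules. This yields the minimal model for all the varieties listed in Theorem~\ref{Thm: classical}. It also extends the associative and Lie theorems to every characteristic, without using their proofs. On the other hand, the expected statement for all Koszul operads is false, and it cannot be decided by checking a fixed finite number of arities (Theorem~\ref{Thm: failure}). In those cases we obtain the homology of $\Nj_\infty(\cP)$, but we do not determine the minimal model of $\Nj(\cP)$.

Several ingredients come from earlier work. Our differential is modelled on that of \cite{SWZZ24}. The factorized form of the higher torsion, and the description of homotopy Nijenhuis operators by $\infty$-morphisms, appear for $L_\infty$-algebras in \cite{BBZ26}. Lemma~\ref{Lem: augmentation} adapts the classical link between Rota-Baxter operators and decompositions into two subalgebras \cite{Atk63}. Hypotheses resembling those of Section~\ref{Sect: minimal} were used by Khoroshkin \cite{Kho18} and by Dotsenko and Umirbaev \cite{DU22} for PBW and Nielsen--Schreier properties. Our first counterexample is the nilpotent operad with which Vallette \cite{Val08} showed that Manin products do not preserve Koszulness.

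The material is arranged in five sections. Section~\ref{Sect: Nj} defines $\Nj(\cP)$, and Section~\ref{Sect: dg} constructs $\Nj_\infty(\cP)$. Section~\ref{Sect: homology} introduces Steiner complexes and proves the main theorem. Section~\ref{Sect: minimal} gives the positive results and Section~\ref{Sect: failure} the counterexamples.

We work over a field $\bfk$, of any characteristic unless stated otherwise, with homological grading and the Koszul sign rule. We follow \cite{LV12} for operads and \cite{DK10,BD16} for Gr\"obner bases. Operads are symmetric and indexed by finite sets; a nonsymmetric operad is identified with its symmetrization. An operad $\cP$ is \textit{reduced} if $\cP(\emptyset)=0$ and $\cP(1)=\bfk\,\id$. It may be graded, but has zero differential unless called dg. Trees are rooted and have labelled leaves. For a collection $E$ and a tree $T$ we put $E(T)=\bigotimes_vE(\inp(v))$, where $\inp(v)$ is the set of inputs of the vertex $v$.

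A quasi-free dg operad is \textit{minimal} if its differential is decomposable and its generators can be adjoined in stages, the differential of each involving only earlier stages \cite{DCV13}. A \textit{minimal model} is a surjective quasi-isomorphism from a minimal dg operad. A reduced operad has a minimal model generated in arities $\geqslant2$ if $\operatorname{char}\bfk=0$ \cite{Mar96}. If it is Koszul, the cobar construction $\Omega\cP^{\ac}$ is one in any characteristic.

\section{Nijenhuis algebras over an operad}\label{Sect: Nj}

This section defines the operad $\Nj(\cP)$ and describes it when $\cP$ is free.

Let $\cO$ be a dg operad and $N\in\cO(1)$ a cycle of degree $0$. The operators $x\mu=N\circ\mu$ and $x_i\mu=\mu\circ_iN$, $i\in I$, on $\cO(I)$ commute. The \textit{torsion} of $\mu\in\cO(I)$ is
\[
\sfT(\mu)=\prod_{i\in I}(x-x_i)\,\mu.
\]
For binary $\mu$, the equation $\sfT(\mu)=0$ is \eqref{Eq: Nijenhuis}.

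\begin{defn}
Let $\cP$ be a reduced dg operad. The \textit{operad for Nijenhuis $\cP$-algebras}, denoted by $\Nj(\cP)$, is obtained by freely adjoining to $\cP$ a unary cycle $N$ of degree $0$ and imposing $\sfT(\mu)=0$ for all $\mu\in\cP$.
\end{defn}

The next lemma shows that this is the usual notion when $\cP$ has binary generators.

\begin{lem}\label{Lem: generators}
It suffices to impose $\sfT(\mu)=0$ for $\mu$ in a generating collection of $\cP$.
\end{lem}

\begin{proof}
Take $\mu\in\cP(I)$, $\nu\in\cP(J)$ and $i\in I$, and let the variable $y$ insert $N$ between $\mu$ and $\nu$. The elements $\sfT(\mu)\circ_i\nu$ and $\mu\circ_i\sfT(\nu)$ are given by the polynomials
\[
\rho=(x-y)\prod_{l\in I\setminus i}(x-x_l),\qquad \rho'=\prod_{j\in J}(y-x_j).
\]
As $x-y$ divides $\prod_{j\in J}(x-x_j)-\rho'$, the polynomial giving $\sfT(\mu\circ_i\nu)$ lies in $(\rho,\rho')$.
\end{proof}

Let $\tau$ be a tree whose vertices have at least two inputs. Attach a variable $x_e$ to each edge, including the root edge and the leaves, and put
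\[
\rho_v=\prod_{e\in\inp(v)}(x_{\mathrm{out}(v)}-x_e),\qquad R_\tau=\bfk[x_e]/(\rho_v)_v .
\]

\begin{prop}\label{Prop: free}
If $E$ is a graded collection in arities $\geqslant2$, then
$\Nj(\cF(E))=\bigoplus_\tau E(\tau)\ot R_\tau$.
The $\rho_v$ form a regular sequence. The Hilbert series $h_\tau(q)$ of $R_\tau$ equals $1/(1-q)$ for the tree without vertices, and
\begin{equation}\label{Eq: Hilbert}
h_\tau=\frac{1-q^k}{1-q}\,h_{\tau_1}\cdots h_{\tau_k}
\end{equation}
if $\tau_1,\dots,\tau_k$ are the subtrees above the root vertex.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{Lem: generators}. Order the vertices from the leaves towards the root. Then $\rho_v$ is monic of degree $|\inp(v)|$ in $x_{\mathrm{out}(v)}$, a variable absent from the earlier polynomials. The other assertions follow.
\end{proof}

\section{The dg operad for homotopy Nijenhuis algebras}\label{Sect: dg}

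Here we resolve $\Nj(\cM)$ for a minimal dg operad $\cM$, and give an explicit differential when $\cM$ is a cobar construction.

\subsection{Nijenhuis extensions}\

Let $\cM=(\cF(E),d)$, where $E$ is concentrated in arities $\geqslant2$ and $d$ is decomposable.

\begin{defn}\label{Def: extension}
A \textit{Nijenhuis extension} of $\cM$ is a dg operad $\cN=(\cF(E\oplus sE\oplus\bfk N),\partial)$, with $N$ unary of degree $0$, such that:
\begin{enumerate}[(i)]
\item $\partial N=0$ and $\partial e=de$ for $e\in E$;
\item $\partial(se)-\sfT(e)$ is a combination of trees with at least two non-unary vertices;
\item the map $\cN\to\Nj(\cM)$ that fixes $E$ and $N$ and kills $sE$ is a chain map.
\end{enumerate}
\end{defn}

\begin{prop}\label{Prop: extension}
Every Nijenhuis extension of $\cM$ is a minimal model of $\Nj(\cM)$.
\end{prop}

\begin{proof}
The differential is decomposable, and the generators can be adjoined in the order $N$, $E(2)$, $sE(2)$, $E(3)$, $sE(3),\dots$. Filter both operads by the number of non-unary vertices; this filtration is finite in each arity. The associated graded differential vanishes on $\Nj(\cM)$. On $\cN$ it is given by $se\mapsto\sfT(e)$, so the summand of $\cN$ indexed by $\tau$ is $E(\tau)$ tensored with the Koszul complex of the sequence $(\rho_v)$. By Proposition~\ref{Prop: free} this complex resolves $E(\tau)\ot R_\tau$.
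\end{proof}

\begin{prop}\label{Prop: existence}
If $\operatorname{char}\bfk=0$, then $\cM$ has a Nijenhuis extension.
\end{prop}

\begin{proof}
Let $\cM_{<n}$ be the suboperad generated in arities $<n$, and suppose that it has an extension $\cN_{<n}$. By Proposition~\ref{Prop: extension}, the kernel $\mathcal J$ of $\cN_{<n}\to\Nj(\cM_{<n})$ is acyclic. For $e\in E(n)$, the element $\sfT(de)$ is a cycle in $\mathcal J$. Hence there is a linear map $r\colon E(n)\to\mathcal J(n)$ with $\partial r(e)=-\sfT(de)$, and averaging makes it equivariant. Put $\partial(se)=\sfT(e)+r(e)$. Then $\partial^2(se)=0$ and (iii) holds. Condition (ii) holds because all vertices of $r(e)$ have arity $<n$.
\end{proof}

\subsection{The differential in the Koszul case}\

Let $\cC$ be a reduced graded cooperad and $\cM=\Omega\cC$, so that $E=s^{-1}\overline{\cC}$. Identify $sE\oplus\bfk N$ with $\cC$, and let $\cO=\cF(E\oplus\cC)$. Put
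\[
\fg=\prod_n\mathrm{Hom}_{\mathbb S_n}(\cC(n),\cO(n)),\qquad
\fg[t]=\prod_n\mathrm{Hom}_{\mathbb S_n}(\cC(n),\cO(n))[t].
\]
We use the usual convolution operations, extended $\bfk[t]$-linearly. The product $a\star b$ decomposes an element of $\cC$ along trees with two vertices, applies $a$ to the lower vertex and $b$ to the upper one, and composes. For $f$ of degree $0$, the product $a\circledcirc f$ does the same with two-level trees, applying $f$ to all upper vertices. In $a\circledcirc(f;b)$, exactly one upper vertex receives $b$ instead of $f$. Coassociativity of $\cC$ gives
\begin{equation}\label{Eq: convolution}
(a\circledcirc f)\star b=a\circledcirc(f;f\star b),\qquad (a\star b)\circledcirc f=a\circledcirc(f;b\circledcirc f).
\end{equation}
For $b$ of odd degree we also have $(f\star b)\star b=f\star(b\star b)$, since the terms with two copies of $b$ side by side cancel in pairs.

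Let $m,P\in\fg$ be the maps onto the generators $E$ and $\cC$, of degrees $-1$ and $0$. Thus $m$ vanishes in arity $1$, and $P$ takes the value $N$ there. Write $L=P\star-$. Define a derivation $\partial$ of $\cO$ by
\begin{equation}\label{Eq: differential}
\partial m=-m\star m,\qquad
\partial P=\sum_{p\geqslant2}\sum_{j=0}^p(-1)^{p-j}L^j\big(m_p\{P^{p-j}\}\big).
\end{equation}
Here $m_p$ is the component of arity $p$, and $m_p\{P^l\}$ is the convolution in which $P$ is placed on $l$ of its inputs in all possible ways.

\begin{prop}\label{Prop: explicit}
The pair $(\cO,\partial)$ is a Nijenhuis extension of $\Omega\cC$.
\end{prop}

\begin{proof}
The first formula is the cobar differential. In the second, the terms that use $P$ only in arity $1$ add up to $\sfT(m)$. Every other term has a vertex in $E$ and a vertex in $sE$. So (i)--(iii) of Definition~\ref{Def: extension} hold, and it remains to prove $\partial^2P=0$.

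Let $1\in\fg$ be the counit followed by the unit, and put $f=t\cdot1-P$. Define $\ev\colon\fg[t]\to\fg$ by $\ev(\sum t^ja_j)=\sum L^ja_j$. It is the identity on $\fg$, and division by $t-L$ shows that its kernel is $(t-L)\fg[t]=f\star\fg[t]$. Formula \eqref{Eq: differential} says that $\partial P=\ev(m\circledcirc f)$. Hence there is $m'\in\fg[t]$, of degree $-1$, with
\[
\partial f=-\partial P=f\star m'-m\circledcirc f.
\]
Applying $\partial$ and using \eqref{Eq: convolution}, we get
\begin{align*}
\partial^2f&=\partial f\star m'+f\star\partial m'+(m\star m)\circledcirc f+m\circledcirc(f;\partial f)\\
&=(f\star m')\star m'-(m\circledcirc f)\star m'+f\star\partial m'+(m\star m)\circledcirc f\\
&\qquad+m\circledcirc(f;f\star m')-m\circledcirc(f;m\circledcirc f)\\
&=f\star(m'\star m'+\partial m').
\end{align*}
Thus $\partial^2P=-\partial^2f$ lies both in $\fg$ and in the kernel of $\ev$, so it is zero.
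\end{proof}

\begin{defn}
Let $\cP$ be a reduced operad. If $\cP$ is Koszul, let $\Nj_\infty(\cP)$ be the extension \eqref{Eq: differential} of $\Omega\cP^{\ac}$. Otherwise assume $\operatorname{char}\bfk=0$, and let $\Nj_\infty(\cP)$ be any Nijenhuis extension of the minimal model of $\cP$. Its algebras are called \textit{homotopy Nijenhuis $\cP$-algebras}.
\end{defn}

There is a canonical surjection $\phi\colon\Nj_\infty(\cP)\to\Nj(\cP)$.

\begin{remark}
For the associative operad, replacing $P$ by $-P$ in \eqref{Eq: differential} gives the formulas in the proof of \cite[Proposition 3.1]{SWZZ24}. So we recover the dg operad $\mathfrak{NjA}_\infty$ of that paper, up to its convention on operadic suspension.
\end{remark}

\section{The homology of the dg operad for homotopy Nijenhuis algebras}\label{Sect: homology}

We now replace $\Nj_\infty(\cP)$ by a complex built from $\cP$ itself.

\subsection{Steiner complexes}\

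A \textit{pointed partition} $\bB=(B_0;B_1,\dots,B_r)$ of a finite set $I$ is a partition into nonempty blocks with a distinguished block $B_0$. We fix a total order on $I$ and number the other blocks by increasing minima.

A \textit{$\bB$-tree} is a tree with leaf set $I$ satisfying the following conditions.
\begin{itemize}
\item The set of leaves attached directly to a vertex is either a block or empty. The vertex carrying $B_j$ is the \textit{terminal} $j$; a vertex carrying no leaf is a \textit{Steiner vertex}.
\item The root vertex is the terminal $0$.
\item Every Steiner vertex has at least two inputs.
\end{itemize}
A terminal may be unary, its only input being a leaf. The \textit{degree} of a $\bB$-tree is its number of Steiner vertices.

For a finite set $C$, let $\det C$ be the top exterior power of $\bfk^C$, and let $\iota_e\colon\det C\to\det(C\setminus e)$ be given by $e\wedge\omega\mapsto\omega$.

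\begin{defn}
Let $\cP$ be a reduced operad. Its \textit{Steiner complex} is
\[
\St(\cP,\bB)=\bigoplus_{\bB\text{-trees }T}\det(\text{internal edges of }T)\ot\cP(T),\qquad\delta=\sum_e\iota_e\ot\gamma_e .
\]
The sum defining $\delta$ runs over the internal edges with at least one Steiner end, and $\gamma_e$ contracts $e$ and composes the two decorations. We write $\rmH_i$ for homology with respect to the degree of trees. We call $\cP$ \textit{Steiner acyclic} if $\rmH_i(\St(\cP,\bB))=0$ for all $\bB$ and all $i\geqslant1$.
\end{defn}

Two edges can be contracted successively exactly when contracting both merges no two terminals. This condition is symmetric, so $\delta^2=0$.

In a tree of degree $0$, the internal edges are the outputs of the terminals $1,\dots,r$, and we orient the tree by their wedge product in this order. Suppose that $T$ has a single Steiner vertex, with output $e_0$ and inputs $e_1,\dots,e_k$. Placing $e_0$ in front of the outputs of the terminals, we obtain
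\begin{equation}\label{Eq: delta}
\delta T=T/e_0-\sum_{i=1}^kT/e_i .
\end{equation}

\begin{lem}\label{Lem: range}
If $i\geqslant1$ and $|I|<2i+3$, then $\rmH_i(\St(\cP,\bB))=0$.
\end{lem}

\begin{proof}
Suppose that $B_j=\{w\}$ for some $j\geqslant1$. The trees in which the terminal $j$ is unary and has a terminal as parent span a subcomplex. Erasing that unary vertex identifies it with the sum of the Steiner complexes of the partitions obtained by merging $w$ into another block.

The quotient is spanned by two kinds of trees: those in which the terminal $j$ is unary with a Steiner parent, and those in which it is not unary. The second kind span a subcomplex of the quotient. Contracting the output of the terminal $j$ maps the span of the first kind isomorphically onto it. So the quotient is the cone of an isomorphism, and is acyclic.

By induction on $r$, we may therefore assume $|B_j|\geqslant2$ for all $j\geqslant1$. Then $|I|\geqslant2r+1$. A $\bB$-tree of degree $i\geqslant1$ has at least $i+1$ vertices without children, all of them non-root terminals. Hence it can exist only if $|I|\geqslant2i+3$.
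\end{proof}

\subsection{Cuttings of a tree}\

Let $\tau$ be a tree with leaf set $I$ whose vertices have at least two inputs. Let $\hat\tau$ be obtained by inserting a unary vertex on each leaf. A \textit{cutting} is a set $C$ of internal edges of $\hat\tau$; it divides $\hat\tau$ into \textit{pieces}. It is \textit{adapted} to $\bB$ if contracting each piece to a vertex produces a $\bB$-tree.

For a set $F$ of internal edges of $\tau$, put
\[
D(\tau,\bB,F)=\bigoplus_{C\supseteq F,\ C\text{ adapted}}\det C .
\]
The degree of $C$ is the number of pieces without leaves. The differential is the sum of the $\iota_e$ over those $e\in C\setminus F$ for which $C\setminus e$ is adapted. Directly from the definitions,
\begin{equation}\label{Eq: free Steiner}
\St(\cF(E),\bB)=\bigoplus_\tau E(\tau)\ot D(\tau,\bB,\emptyset).
\end{equation}
Call a vertex of $\tau$ a \textit{centre} for $F$ if its output and all its inputs belong to $F$.

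\begin{lem}\label{Lem: matroid}
If there is no centre for $F$, then $D(\tau,\bB,F)$ has no homology in positive degrees.
\end{lem}

\begin{proof}
Assume that the complex is nonzero. Let $H_j$ be the smallest subtree of $\hat\tau$ containing the unary vertices on the leaves in $B_j$, and also the root vertex if $j=0$. These subtrees are disjoint and have no edge in $F$. A cutting is adapted exactly when it cuts no $H_j$ and separates the $H_j$ from one another.

Take the graph formed by the vertices and internal edges of $\hat\tau$. Delete $F$, and collapse the union of all the $H_j$ to one vertex $*$. Call the result $\Gamma$. Passing to the uncut edges identifies the adapted cuttings containing $F$ with the sets of edges of $\Gamma$ that contain no cycle. Thus $D(\tau,\bB,F)$ is, up to regrading, the augmented cochain complex of the independence complex of the graphic matroid of $\Gamma$. The degree of a forest is its number of components not containing $*$.

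The independence complex of a matroid is pure and shellable, so its reduced cohomology is concentrated in the top dimension \cite{Bjo92}. If $\Gamma$ is connected, the top dimension corresponds to spanning trees, that is, to degree $0$.

Otherwise, consider a component of $\Gamma$ not containing $*$. It is a tree. It is not a single vertex, since that vertex would be a centre. Any of its edges can be added to any forest not containing it. So the independence complex is a cone, and all homology vanishes.
\end{proof}

\subsection{Comparison with $\Nj(\cP)$}\

Put $W_\bB=t_1\cdots t_r\,\bfk[t_0,\dots,t_r]$, placed in homological degree $0$, and
\[
K(\cP)(I)=\bigoplus_\bB\St(\cP,\bB)\ot W_\bB .
\]
We define a map $\varepsilon\colon K(\cP)(I)\to\Nj(\cP)(I)$, natural in $\cP$, which vanishes on trees of positive degree.

Write $\cO=\Nj(\cP)$. On $\cO[t]$, define $\pi_+(t^ay)=N^a\circ y$ for $y\in\cO$, and $\pi_-=\pi_+-\id$. Then $\pi_+$ is a projection onto $\cO$, and the image of $\pi_-$ is $\ker\pi_+=(t-N)\circ\cO[t]$. For $\mu\in\cP(k)$ and $y_i\in\cO$,
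\[
\pi_+\,\mu\big((t-N)t^{a_1}y_1,\dots,(t-N)t^{a_k}y_k\big)=N^{a_1+\dots+a_k}\circ\sfT(\mu)(y_1,\dots,y_k)=0 .
\]
So both $\cO$ and $\ker\pi_+$ are closed under the operations of $\cP$.

Take a decorated $\bB$-tree of degree $0$ and a monomial $t_0^{a_0}\cdots t_r^{a_r}\in W_\bB$. Multiply the decoration of the terminal $j$ by $t^{a_j}$. On the edge from a terminal $j$ to its parent $p$, place $\pi_+$ if $j>p$ and $\pi_-$ if $j<p$. Place $\pi_+$ on the root edge. Evaluating the tree in $\cO[t]$ defines $\varepsilon$. It takes the total degree in the $t_j$ to the degree in $N$.

\begin{lem}\label{Lem: augmentation}
The map $\varepsilon$ is surjective, and $\varepsilon\delta=0$.
\end{lem}

\begin{proof}
Let $T$ be as in \eqref{Eq: delta}, with Steiner vertex decorated by $\mu$. Let $p$ be the parent of this vertex. List its children as $c_1>\dots>c_k$, and suppose that exactly $l$ of them exceed $p$. Let $y_i\in\cO[t]$ be the value of the subtree with root $c_i$, before any operator is applied to its output. Put
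\[
z_i=\mu(\pi_+y_1,\dots,\pi_+y_i,\pi_-y_{i+1},\dots,\pi_-y_k),\qquad0\leqslant i\leqslant k .
\]
In $T/e_0$, the decoration of $p$ receives $z_l$ at the input $e_0$. In $T/e_i$, the subtree with root $c_i$ has the value
\[
\mu(\pi_+y_1,\dots,\pi_+y_{i-1},y_i,\pi_-y_{i+1},\dots,\pi_-y_k)=z_i-z_{i-1}.
\]
This value is passed to $p$ through $\pi_+$ if $i\leqslant l$ and through $\pi_-$ otherwise. The rest of the evaluation is the same in all these trees. Since $z_0\in\ker\pi_+$ and $z_k\in\cO$,
\[
\pi_+(z_l-z_0)+\pi_-(z_k-z_l)=(\pi_+-\pi_-)z_l=z_l .
\]
Hence $\varepsilon\delta=0$.

For surjectivity, note that $\cO(I)$ is spanned by $\cP$-decorated trees with a positive power of $N$ on each internal edge, any power on the root edge, and none on the leaves. Here we allow a unary vertex directly below a leaf. We argue by induction on the number of internal edges.

Suppose that some vertex carries no leaf, and let $N^{a_1},\dots,N^{a_k}$ be the powers on its inputs. Its decoration $\mu$ satisfies $\prod_i(x^{a_i}-x_i^{a_i})\mu=0$, because $x-x_i$ divides $x^{a_i}-x_i^{a_i}$. This relation rewrites the tree as a combination of trees with fewer internal edges.

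If every vertex carries a leaf, the tree is a $\bB$-tree of degree $0$ for some $\bB$, and its exponents define a monomial of $W_\bB$. Apply $\varepsilon$ and expand each $\pi_-$ as $\pi_+-\id$. We obtain the given tree plus trees with fewer internal edges.
\end{proof}

\begin{prop}\label{Prop: free resolution}
If $\cP=\cF(E)$ is free, then $\varepsilon$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{Prop: free} and \eqref{Eq: free Steiner}, $\varepsilon$ is the sum of maps $\id_{E(\tau)}\ot\varepsilon_\tau$, where
\[
\varepsilon_\tau\colon K_\tau=\bigoplus_\bB D(\tau,\bB,\emptyset)\ot W_\bB\longrightarrow R_\tau .
\]
Consider $\tau$ with $E(\tau)\neq0$. By Lemma~\ref{Lem: matroid}, the homology of $K_\tau$ is concentrated in degree $0$, and by Lemma~\ref{Lem: augmentation} it maps onto $R_\tau$. It remains to show that the Euler characteristic $X_\tau(q)$ of $K_\tau$, graded by degree in the $t_j$, equals $h_\tau(q)$.

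Give a non-root piece the weight $q/(1-q)$ if it has a leaf, and $-1$ otherwise. Let $G_\tau$ be the sum, over all cuttings of $\hat\tau$, of the product of these weights. Let $G'_\tau$ be the same sum over the cuttings whose root piece has no leaf. Then
\[
X_\tau=\frac{G_\tau-G'_\tau}{1-q}.
\]
For the tree without vertices, $G_\tau=1$ and $G'_\tau=0$. Otherwise let $\tau_1,\dots,\tau_k$ be the subtrees above the root vertex. Cutting the edge below $\hat\tau_i$ contributes $\frac q{1-q}(G_{\tau_i}-G'_{\tau_i})-G'_{\tau_i}=qX_{\tau_i}-G'_{\tau_i}$. Leaving it uncut contributes $G_{\tau_i}$ in the sum $G_\tau$, and $G'_{\tau_i}$ in the sum $G'_\tau$. Therefore
\[
G_\tau=\prod_iX_{\tau_i},\qquad G'_\tau=\prod_iqX_{\tau_i}.
\]
So $X_\tau$ satisfies the recursion \eqref{Eq: Hilbert}, with the same initial value as $h_\tau$.
\end{proof}

\subsection{The main theorem}\

\begin{thm}\label{Thm: homology}
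Let $\cP$ be a reduced operad, and assume that $\cP$ is Koszul or that $\operatorname{char}\bfk=0$. For every finite set $I$ there is an isomorphism
\[
\rmH_\bullet\big(\Nj_\infty(\cP)(I)\big)\cong\Nj(\cP)(I)\oplus\bigoplus_{i\geqslant1}\bigoplus_\bB\rmH_i\big(\St(\cP,\bB)\big)\ot W_\bB ,
\]
under which $\phi$ induces the projection onto the first summand. Moreover,
\[
\Nj(\cP)(I)\cong\bigoplus_\bB\rmH_0\big(\St(\cP,\bB)\big)\ot W_\bB .
\]
In particular, $\phi\colon\Nj_\infty(\cP)\to\Nj(\cP)$ is a minimal model if and only if $\cP$ is Steiner acyclic.
\end{thm}

\begin{proof}
We first show that $\varepsilon$ induces an isomorphism $\rmH_0K(\cP)\to\Nj(\cP)$. This holds for free operads by Proposition~\ref{Prop: free resolution}. Every reduced operad is a reflexive coequalizer of free ones, and both sides preserve such coequalizers. For $\Nj$ this follows from its universal property. For $\rmH_0K$ it holds because this functor is the cokernel of a natural map between sums of tensor products of components of $\cP$.

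Let $\cM=(\cF(E),d)\to\cP$ be the minimal model, and give $K(\cM)$ the total differential formed from $\delta$ and $d$. Consider the chain maps
\[
\Nj_\infty(\cP)\longrightarrow\Nj(\cM)\xleftarrow{\ \varepsilon\ }K(\cM)\longrightarrow K(\cP).
\]
The first is a quasi-isomorphism by Proposition~\ref{Prop: extension}. For the second, filter by the number of vertices in $E$. This removes $d$, and Proposition~\ref{Prop: free resolution} applies. For the third, filter by the number of Steiner vertices and use the K\"unneth formula. Both filtrations are finite in each arity, so all three maps are quasi-isomorphisms.

By naturality of $\varepsilon$, they commute with the maps to $\Nj(\cP)$. The homology of $K(\cP)$ is the sum of the spaces $\rmH_i(\St(\cP,\bB))\ot W_\bB$, and $\varepsilon$ kills those with $i\geqslant1$. This proves the formulas. Minimality was shown in Proposition~\ref{Prop: extension}.
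\end{proof}

The proof applies to every Nijenhuis extension of $\cM$, so the answer does not depend on the choice of the higher terms of the differential. Lemma~\ref{Lem: range} gives the following bound.

\begin{cor}\label{Cor: range}
The map $\phi$ is a quasi-isomorphism in arities $\leqslant4$. If $\cP$ is concentrated in degree $0$, then $\rmH_i(\Nj_\infty(\cP)(n))=0$ for $i\geqslant1$ and $n<2i+3$.
\end{cor}

\section{The minimal model of the operad for Nijenhuis algebras}\label{Sect: minimal}

This section gives two criteria for Steiner acyclicity and applies them to the classical operads.

\subsection{Operads with a quadratic Gr\"obner basis}\

Suppose that $\cP$ has a quadratic Gr\"obner basis, as a shuffle operad or as a nonsymmetric operad. Then $\cP$ is Koszul \cite{Hof10,DK10}. For a tree monomial $\tau$, let $F_\tau$ be the set of internal edges whose two ends form a leading monomial. Call the basis \textit{centre-free} if no tree monomial $\tau$ has a centre for $F_\tau$. This is a condition on a vertex and its neighbours only. It holds, for instance, if in every leading monomial the upper vertex is grafted on the first input.

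\begin{thm}\label{Thm: Groebner}
An operad with a centre-free quadratic Gr\"obner basis is Steiner acyclic. An operad defined by quadratic monomial relations is Steiner acyclic if and only if these relations are centre-free.
\end{thm}

\begin{proof}
The complex $\St(\cP,\bB)$ has a basis of $\bB$-trees decorated by normal monomials. Substituting the decorations into the tree gives a tree monomial $\tau$, together with an adapted cutting containing $F_\tau$. This correspondence is bijective.

Contracting an edge outside $F_\tau$ leaves $\tau$ unchanged. Contracting an edge in $F_\tau$ gives a combination of basis elements with smaller tree monomials. So the filtration by $\tau$ has associated graded complex $\bigoplus_\tau D(\tau,\bB,F_\tau)$. Lemma~\ref{Lem: matroid} proves the first assertion.

If the relations are monomial, $\St(\cP,\bB)$ is equal to this direct sum. Suppose that some tree monomial has a centre, and let $\tau$ consist of that centre and its neighbours. Take as blocks the sets of leaves carried by the neighbours, with $B_0$ at the root. The only adapted cutting containing $F_\tau$ is $F_\tau$ itself. Hence $D(\tau,\bB,F_\tau)$ is one-dimensional and lies in degree $1$.
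\end{proof}

\subsection{Operads with free derivatives}\

For a nonempty finite set $B$, let $\cQ_B$ be the collection $J\mapsto\cQ(B\sqcup J)$, where $J$ may be empty. We use the tensor product of collections $(X\ot Y)(J)=\bigoplus_{J=J'\sqcup J''}X(J')\ot Y(J'')$. Composition at $*$ makes $U=\cQ_{\{*\}}$ an augmented associative algebra for this product. It makes $\cQ_B$ a left $U$-module and $\cQ_{B\sqcup\{*\}}$ a $U$-bimodule. We call a reduced operad $\cQ$ \textit{left free} if every $\cQ_B$ is a free left $U$-module, that is, of the form $U\ot V$ for some collection $V$.

Recall that the operad $\mathrm{ComTrias}$ has the nonempty subsets $A\subseteq I$ as a basis in arity $I$. The composite $A\circ_iA'$ is $(A\setminus i)\cup A'$ if $i\in A$, and $A$ otherwise. The subsets $A=I$ span the operad $\mathrm{Com}$, and the singletons span $\mathrm{Perm}$.

\begin{thm}\label{Thm: left free}
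If $\cQ$ is left free, then $\cQ$ and the Hadamard products $\mathrm{Perm}\ot_{\rmH}\cQ$ and $\mathrm{ComTrias}\ot_{\rmH}\cQ$ are Steiner acyclic.
\end{thm}

\begin{proof}
Write $\cP=\cS\ot_{\rmH}\cQ$, where $\cS$ is $\mathrm{Com}$, $\mathrm{Perm}$ or $\mathrm{ComTrias}$. For an unpointed partition $\Pi$ of $I$, define $Y(\Pi)$ in the same way as the Steiner complex, but with no condition on the root vertex. We prove by induction on $|I|$ that all the complexes $Y(\Pi)$ and $\St(\cP,\bB)$ have homology only in degree $0$.

Composing the $\cS$-decorations of a tree gives a nonempty subset $A\subseteq I$, which the differential preserves. So each complex is a direct sum over $A$. Fix $A$ and a leaf $w\in A$. Call the path from the root to $w$ the \textit{spine}, and call the subtrees with at least one vertex that hang off it the \textit{branches}. The $\cS$-decoration of a spine vertex is determined by $A$: it consists of the inputs leading to an element of $A$.

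Let $g$ be the number of branches and $h$ the number of terminals on the spine. Contracting an edge in the spine or inside a branch preserves both numbers. Now contract the edge joining a branch to the spine. If the root of the branch is a Steiner vertex, then $g$ increases and $h$ is unchanged. If it is a terminal, then $h$ increases by one and $g$ drops by at most one. In either case $g+2h$ increases. Filtering by $g+2h$ therefore removes these contractions.

The associated graded complex is a direct sum. A summand is specified by the sequence of blocks $C_1,\dots,C_h$ met along the spine, starting from the root, and by the distribution $\Pi_1,\dots,\Pi_g$ of the remaining blocks among the branches. It has the form
\[
Z(\{1,\dots,g\})\ot Y'_1\ot\dots\ot Y'_g .
\]
Here $Y'_l$ is a direct summand of $Y(\Pi_l)$: the one indexed by the part of $A$ in that branch if this part is nonempty, and all of $Y(\Pi_l)$ otherwise. By induction, $Y'_l$ has homology only in degree $0$.

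The complex of collections $Z$ records the spine. A Steiner vertex on the spine carries at least one branch, so it is decorated by the augmentation ideal $\overline U$. Put $M_j=\cQ_{C_j\sqcup\{*\}}$ for $j<h$ and $M_h=\cQ_{C_h}$. Write $X\ot^{\mathbb L}_UM=\bigoplus_iX\ot\overline U^{\ot i}\ot M$ for the two-sided bar complex. Then
\[
Z=M_1\ot^{\mathbb L}_U\cdots\ot^{\mathbb L}_UM_h\quad\text{for }\St(\cP,\bB),\qquad
Z=\bfk\ot^{\mathbb L}_UM_1\ot^{\mathbb L}_U\cdots\ot^{\mathbb L}_UM_h\quad\text{for }Y(\Pi).
\]
Each $M_j$ is a free left $U$-module. So, working from left to right, each bar complex may be replaced by an ordinary tensor product over $U$. Thus $Z$ has homology only in degree $0$, and the K\"unneth formula completes the induction.
\end{proof}

\subsection{The classical operads}\

\begin{thm}\label{Thm: classical}
Let $\operatorname{char}\bfk=0$. The dg operad $\Nj_\infty(\cP)$, with differential \eqref{Eq: differential}, is the minimal model of $\Nj(\cP)$ when $\cP$ governs any of the following:
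\begin{enumerate}[(i)]
\item associative, commutative or Lie algebras;
\item pre-Lie, Zinbiel or dendriform algebras;
\item Poisson or Gerstenhaber algebras;
\item diassociative, permutative, Leibniz, triassociative or commutative triassociative algebras.
\end{enumerate}
In cases (i) and (ii), it is a minimal model over every field.
\end{thm}

\begin{proof}
All these operads are Koszul in characteristic $0$; see \cite[Chapter 13]{LV12}. Those in (i) have quadratic Gr\"obner bases over every field \cite{Hof10,DK10}, and the same is shown below for (ii). By Theorem~\ref{Thm: homology}, it suffices to prove Steiner acyclicity.

(i) We exhibit $V$ with $\cQ_B=U\ot V$. For commutative algebras, $V$ is spanned by the product of the letters of $B$. For associative algebras, it is spanned by the words that begin and end with a letter of $B$. For Lie algebras, fix $b\in B$ and write $\ad_u=\ad_{u_1}\cdots\ad_{u_p}$ for a word $u=u_1\cdots u_p$. The multilinear elements $\ad_u(*)$ and $\ad_v(b)$ form bases of $U$ and $\cQ_B$. So $V$ is spanned by the $\ad_v(b)$ with $v$ empty or beginning with a letter of $B$. Now apply Theorem~\ref{Thm: left free}.

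(ii) Use the graded path-lexicographic order. For the first two operads, the shuffle generators are $\mu=a_1a_2$ and $\bar\mu=a_2a_1$.
\begin{itemize}
\item For the pre-Lie relation $(ab)c-a(bc)=(ac)b-a(cb)$, take $\mu>\bar\mu$. The leading monomials are $\mu(\mu(1,2),3)$, $\mu(\bar\mu(1,2),3)$ and $\mu(\bar\mu(1,3),2)$.
\item For the Zinbiel relation $(ab)c=a(bc)+a(cb)$, take $\bar\mu>\mu$. The leading monomials of the space of relations are $\alpha(\beta(1,2),3)$ and $\alpha(\beta(1,3),2)$ with $(\alpha,\beta)\neq(\bar\mu,\mu)$.
\item For the nonsymmetric dendriform operad, take $\succ$ larger than $\prec$. The leading monomials are $(a\prec b)\prec c$, $(a\succ b)\prec c$ and $(a\succ b)\succ c$.
\end{itemize}
By inclusion--exclusion over the two internal edges, the numbers of normal monomials of arity $4$ are $120-60+4=64$, $120-120+24=24$ and $40-30+4=14$. These are the dimensions of the three operads in arity $4$, where all overlaps lie. So the relations are Gr\"obner bases. In each leading monomial the upper vertex is on the first input, and Theorem~\ref{Thm: Groebner} applies.

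(iii) These operads are spanned by products of Lie words, and $U$ is spanned by the elements $g\cdot\ad_u(*)$, where $g$ is such a product, possibly empty. Fix $b\in B$. Let $V$ be spanned by the products $\ad_v(b)\cdot g'$ in which $v$ is empty or begins with a letter of $B$, and every Lie factor of $g'$ contains a letter of $B$. By the Leibniz rule, $g\cdot\ad_u(*)$ sends this product to $\pm g\cdot\ad_{uv}(b)\cdot g'$ plus terms in which the Lie factor containing $b$ is shorter. Taking the leading term is an isomorphism $U\ot V\to\cQ_B$. Hence so is the action map, and the operads are left free.

(iv) These operads are $\mathrm{Perm}\ot_{\rmH}\cQ$ for $\cQ=\mathrm{As},\mathrm{Com},\mathrm{Lie}$, and $\mathrm{ComTrias}\ot_{\rmH}\cQ$ for $\cQ=\mathrm{As},\mathrm{Com}$. Apply Theorem~\ref{Thm: left free} and part (i).
\end{proof}

\section{Koszul operads and the failure of the expected model}\label{Sect: failure}

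Finally, we show that Steiner acyclicity does not follow from Koszulness.

The first obstruction is easy to describe. For $\bB=(B_0;B_1,B_2)$ there is a single $\bB$-tree of positive degree, in which one Steiner vertex is joined to the three terminals. Contracting its three internal edges gives three different trees. Hence $\rmH_1(\St(\cP,\bB))$ is the common kernel of the three contractions on
\begin{equation}\label{Eq: tripod}
\cP(B_0\sqcup\{*\})\ot\cP(2)\ot\cP(B_1)\ot\cP(B_2).
\end{equation}

\begin{thm}\label{Thm: failure}
The following hold over every field.
\begin{enumerate}[(i)]
\item Let $\cP=\bfk\,\id\oplus E$, where $E\neq0$ is concentrated in arity $2$ and degree $0$; an example is the operad of two-step nilpotent Lie algebras. Then $\cP$ is Koszul, and $\rmH_i(\Nj_\infty(\cP)(2i+3))\neq0$ for all $i\geqslant1$. In particular, Corollary~\ref{Cor: range} is sharp.
\item For every $d\geqslant1$ there is a Koszul operad $\cP_d$ with finitely many binary generators such that $\phi\colon\Nj_\infty(\cP_d)\to\Nj(\cP_d)$ is a quasi-isomorphism in arities $\leqslant d$, but not in arity $d+4$.
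\end{enumerate}
\end{thm}

\begin{proof}
(i) The operad is Koszul because its relations are quadratic monomials. Let $\bB$ have $|B_0|=1$ and $i+1$ further blocks of size $2$. No $\bB$-tree has a unary vertex, so $\delta=0$. There is a binary $\bB$-tree with $i$ Steiner vertices. Hence $\rmH_i(\St(\cP,\bB))\neq0$, and Theorem~\ref{Thm: homology} applies.

(ii) Let $\cP_d$ be the nonsymmetric operad with binary generators $b$, $c$, $a_1,\dots,a_d$, $\mu_1,\dots,\mu_d$ of degree $0$, and relations
\[
\mu_i\circ_2b=0,\qquad c\circ_1\mu_1=0,\qquad c\circ_1a_1=0,\qquad\mu_i\circ_1a_i=a_i\circ_2\mu_{i+1}\qquad(1\leqslant i\leqslant d),
\]
where $\mu_{d+1}=0$. For $1\leqslant g\leqslant d$, let $\cP_d^g$ be obtained by omitting $a_g$ and the relations in which it occurs. Put $\cP_d^0=\cP_d$.

In $\cP_d^g$, give $\mu_i$ the weight $d-|i-g|$ and the other generators weight $0$. Order the monomials of each arity by total weight, and then path-lexicographically. The leading monomials of the last family of relations are $a_i\circ_2\mu_{i+1}$ for $i<g$ and $\mu_i\circ_1a_i$ for $i>g$. There are only two kinds of overlaps involving a binomial relation. One grafts $b$ on the third leaf of a binomial. The other grafts the binomial with $i=1$ on the first input of $c$. In both cases, each of the two terms is divisible by a monomial relation. So the relations are a quadratic Gr\"obner basis, and in particular $\cP_d$ is Koszul.

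For $g\geqslant1$ this basis is centre-free. Indeed, the only generators that occur as lower vertex with both $\circ_1$ and $\circ_2$ in leading monomials are the $\mu_i$ with $i>g$, and these never occur as upper vertex. By Theorem~\ref{Thm: Groebner}, $\cP_d^g$ is Steiner acyclic.

The operad $\cP_d$ is multigraded by the numbers of occurrences of $a_1,\dots,a_d$, and its part without $a_g$ is $\cP_d^g$. A decorated tree of arity $n\leqslant d$ involves $n-1<d$ generators. So each homogeneous component of a Steiner complex in that arity omits some $a_g$, and is a direct summand of a Steiner complex of $\cP_d^g$. By Theorem~\ref{Thm: homology}, $\phi$ is a quasi-isomorphism in arities $\leqslant d$.

Now put $u_d=a_d$ and $u_i=a_i\circ_2u_{i+1}$. The monomial $u_1$ has arity $d+1$, and it is normal, hence nonzero. We have $\mu_d\circ_1u_d=0$ and
\[
\mu_i\circ_1u_i=a_i\circ_2(\mu_{i+1}\circ_1u_{i+1})\qquad(i<d),
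\]
so $\mu_1\circ_1u_1=0$. Also $\mu_1\circ_2b=0$ and $c\circ_1\mu_1=0$. Thus $c\ot\mu_1\ot u_1\ot b$ is a nonzero element of \eqref{Eq: tripod} killed by all three contractions, with $|B_0|=1$, $|B_1|=d+1$ and $|B_2|=2$. By Theorem~\ref{Thm: homology}, $\rmH_1(\Nj_\infty(\cP_d)(d+4))\neq0$.
\end{proof}

\end{document}
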